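\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\otime{\mathbin{\bar{\otimes}}}
\def\AA{\mathfrak A}
\def\BB{\mathfrak B}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\Z{\mathcal Z}
\def\id{\mathrm{id}}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{A short proof of Fang's theorem on tensor products of maximal
injective subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $i=1,2$, let $\BB_i$ be maximal injective in a von Neumann algebra
$\M_i$. Fang proved that $\BB_1\otime\BB_2$ is maximal injective in
$\M_1\otime\M_2$ whenever $\BB_1$ has atomic center and $\M_1$ has
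separable predual. We give a short proof, which uses no normalizers,
automorphisms or standard forms. The main point is that every
intermediate injective algebra commutes with the center of $\BB_2$.
\end{abstract}

\vskip1.0cm
\centerline{{\Large\bf Introduction}}
\bigskip

A von Neumann algebra on a Hilbert space $\H$ is \emph{injective} if it
is the range of a norm one projection defined on $\B(\H)$. These
algebras have been well understood since the work of
A.~Connes~\cite{Co}, and other von Neumann algebras are often studied
through their \emph{maximal injective} von Neumann subalgebras.
In~\cite{Po}, S.~Popa solved a problem of R.~Kadison by showing that the
abelian algebra of a generator is maximal injective in a free group
factor. He also asked, for factors of type $II_1$, whether the tensor
product of two maximal injective inclusions $\BB_i\subseteq\M_i$ is
again maximal injective.

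L.~Ge and Kadison~\cite{G-K} showed that it is when $\BB_1=\M_1$ is an
injective factor. \c{S}.~Str\u{a}til\u{a} and L.~Zsid\'o~\cite{S-Z}
allowed $\BB_1=\M_1$ to be any injective algebra, provided that $\M_2$
has separable predual. J.~Fang~\cite[Theorem 4.1]{Fa} then obtained an
affirmative answer whenever $\BB_1$ has atomic center and $\M_1$ has
separable predual.

There are later results for finite algebras. J.~Cameron, Fang,
M.~Ravichandran and S.~White~\cite{CFRW} treated type $I$ subalgebras
under an asymptotic orthogonality condition. Recently L.~Cui and
M.~Ma~\cite{C-M} settled Popa's question for separable $II_1$ factors,
using results of~\cite{Fa}, quasi-normalizers, and the groupoid
normalizer theorem of~\cite{FSWW}. These results do not contain Fang's
theorem, in which the algebras may have any type and $\M_2$ is
arbitrary.

In this paper we give a simpler proof of Fang's theorem in its full
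generality. Let $\BB$ be an injective algebra between $\BB_1\otime\BB_2$
and $\M_1\otime\M_2$. Fang finds in $\BB'$ an injective algebra of
families $Y=(Y_n)$ of elements of $\BB_2'$, indexed by the atoms of the
center of $\BB_1$. Each evaluation $Y\mapsto Y_n$ maps this algebra onto
$\BB_2'$, and the difficulty is to glue the resulting copies of $\BB_2'$
together. For this he proves a rigidity theorem for isomorphisms between
central summands of $\BB_2'$ \cite[Lemmas 1.2, 1.3 and Corollary
1.4]{Fa}. It rests on the singularity of maximal injective subalgebras
and on the unitary implementation of automorphisms in the standard form.
The theorem of Str\u{a}til\u{a} and Zsid\'o then finishes his proof.

We start from the same algebra, but evaluate at two atoms at once. For a
central projection $Q$ of $\BB_2$, the map
\[
Y\longmapsto QY_m+(I-Q)Y_n
\]
is still a homomorphism, and it is onto $\BB_2'$ for the same reason as
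a single evaluation. Taking preimages of $Q$, one sees in one line that
$\BB$ commutes with $I\otimes Q$. Once this is known there is nothing to
glue, so the rigidity theorem and the tools behind it are not needed.
Of the Str\u{a}til\u{a}--Zsid\'o theorem we use only the abelian case.
This is the one step that requires direct integrals. It is quoted
in~\cite{Fa} and proved here.

Section 1 collects the preliminaries. The key lemma is in section 2, and
the theorem follows in section 3. Section 4, which is not needed for the
theorem, shows that the same route also leads to the result of Cui and
Ma. Our general references are~\cite{Di,Ta}.

\section{Preliminaries}

The two lemmas of this section are known. We derive them from the
following standard facts.

\subsection{Injective von Neumann algebras}

\begin{enumerate}
\item[(a)] A norm one projection of a von Neumann algebra onto a von
Neumann subalgebra $\N$ is a \emph{conditional expectation}; in
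particular, it is an $\N$-bimodule map. If its domain is injective, so
is $\N$.
\item[(b)] Abelian von Neumann algebras are injective. Injectivity
passes to *-isomorphic algebras, commutants, reduced algebras and tensor
products (see \cite[Section 6]{Co} and \cite[Chapter XV]{Ta}). Hence it
passes to images under normal *-homomorphisms, since such an image is
isomorphic to a direct summand.
\item[(c)] $(\N_1\otime\N_2)'=\N_1'\otime\N_2'$ for all von Neumann
algebras $\N_1,\N_2$ \cite[Theorem IV.5.9]{Ta}.
\item[(d)] If a direct integral $\int^\oplus\N_t\,d\mu(t)$ of von
Neumann algebras on a separable Hilbert space, over a standard
probability space, is injective, then almost every $\N_t$ is injective
\cite[Proposition 6.5]{Co}.
\end{enumerate}

\subsection{Commutants of maximal injective subalgebras}

\begin{Lemma}\label{min}
Let $\BB$ be maximal injective in $\M\subseteq\B(\H)$.
\begin{enumerate}
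\item[\rm(1)] The only injective von Neumann algebra between $\M'$ and
$\BB'$ is $\BB'$.
\item[\rm(2)] $\BB'\cap\M$ is the center of $\BB$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows by taking commutants. For (2), let $U\in\BB'\cap\M$ be
unitary. A point-ultraweak cluster point of the maps
$T\mapsto\frac1n\sum_{k=1}^nU^kTU^{-k}$ is a norm one projection of
$\BB'$ onto $\BB'\cap\{U\}'$. So this algebra is injective. It contains
$\M'$, hence equals $\BB'$ by (1). Thus $U\in\BB$.
\end{proof}

\subsection{Tensor products with abelian algebras}

The next lemma is due to Str\u{a}til\u{a} and Zsid\'o
\cite[Lemma 6.6]{S-Z}; we state it for commutants, as in
\cite[Lemma 2.4]{Fa}. It is immediate when $\A$ has separable predual.
To reduce to that case we describe a unit ball by its support function,
an idea familiar from E.~Effros~\cite{Ef}.

\begin{Lemma}\label{ab}
Let $\BB$ be maximal injective in $\M\subseteq\B(\H)$, with $\H$
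separable, and let $\A$ be an abelian von Neumann algebra. Every
injective von Neumann algebra $\AA$ with
$\M'\otime\A\subseteq\AA\subseteq\BB'\otime\A$ contains $\BB'\otimes I$.
\end{Lemma}
\begin{proof}
Note that $I\otimes\A$ is central in $\AA$. If $\A$ has separable
predual, represent it as the multiplication algebra of a standard
probability space. Then $\AA=\int^\oplus\AA_t\,d\mu(t)$ with
$\M'\subseteq\AA_t\subseteq\BB'$ almost everywhere. By (d) and
Lemma~\ref{min}(1), almost every $\AA_t$ equals $\BB'$, as required.

In general, after splitting $\A$ into a direct sum, we may assume that
it has a faithful normal state $\mu$. Let $\U$ be the unit ball of
$\AA$. For $\omega\in\B(\H)_*$ put
\[
h_\omega=\sup\{\re(\omega\otimes\id)(T):\,T\in\U\}\in\A .
\]
Since $\|h_\omega-h_\rho\|\leq\|\omega-\rho\|$ and $\B(\H)_*$ is
separable, the $h_\omega$ generate a von Neumann algebra $\A_0$ with
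separable predual. Let ${\bf F}$ be the $\mu$-preserving conditional
expectation of $\A$ onto $\A_0$.

Let $T\in\U$ and $S=(\id\otimes{\bf F})(T)$. Then
$\re(\omega\otimes\id)(S)\leq{\bf F}(h_\omega)=h_\omega$ for all
$\omega$. Consider a functional
$\varphi=\sum_k\omega_k\otimes\mu(E_k\,\cdot)$, where the $E_k$ are
finitely many projections in $\A$ with sum $I$. Elements of $\U$ can be
patched along any such partition: $\sum_k(I\otimes E_k)T_k\in\U$ if all
$T_k\in\U$. Hence the set defining $h_\omega$ is directed upward, and
\[
\re\varphi(S)\leq\sum_k\mu(E_kh_{\omega_k})=\sup_{\U}\re\varphi .
\]
These $\varphi$ are norm dense in the predual of $\B(\H)\otime\A$, so
$S\in\U$ by the Hahn--Banach theorem. Thus $\id\otimes{\bf F}$ projects
$\AA$ onto $\AA\cap(\BB'\otime\A_0)$. This algebra is therefore
injective, and it contains $\M'\otime\A_0$. By the first case, it
contains $\BB'\otimes I$.
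\end{proof}

\section{Intermediate algebras and the center of $\BB_2$}

From now on, $\M_1\subseteq\B(\H)$ and $\M_2\subseteq\B(\K)$ are von
Neumann algebras, $\BB_i$ is maximal injective in $\M_i$ and has center
$\Z_i$, and $\BB$ is an injective von Neumann algebra with
$\BB_1\otime\BB_2\subseteq\BB\subseteq\M_1\otime\M_2$. Set
\[
\AA_1=\BB'\cap(\BB_1'\otime\Z_2),\qquad
\AA_2=\BB'\cap(\Z_1\otime\BB_2').
\]
Then $\M_1'\otimes I\subseteq\AA_1$ and $I\otimes\M_2'\subseteq\AA_2$.
The use of these algebras, and the following observation, come from
\cite[Section 2]{Fa}.

\begin{Lemma}\label{inj}
$\AA_1$ and $\AA_2$ are injective.
\end{Lemma}
\begin{proof}
By symmetry it suffices to treat $\AA_2$. Let ${\bf E}$ be a conditional
expectation of $\B(\H\otimes\K)$ onto $\BB'$, and let
$T\in\Z_1\otime\BB_2'$. Since $T$ commutes with
$\M_1'\otimes I\subseteq\BB'$, so does ${\bf E}(T)$. Being in $\BB'$,
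${\bf E}(T)$ also commutes with $\BB_1\otime\BB_2$. By
Lemma~\ref{min}(2), $\M_1'$ and $\BB_1$ generate $\Z_1'$, so
${\bf E}(T)\in(\Z_1'\otime\BB_2)'=\Z_1\otime\BB_2'$. Hence ${\bf E}$
projects the injective algebra $\Z_1\otime\BB_2'$ onto $\AA_2$.
\end{proof}

When $\Z_1$ is atomic, let $\{P_n\}$ be the family of its minimal
projections. Each $Y\in\AA_2$ can then be written uniquely as
$\sum_nP_n\otimes Y_n$ with $Y_n\in\BB_2'$. Here is the key lemma.

\begin{Lemma}\label{key}
If $\Z_1$ is atomic, then $\{Y_n:\,Y\in\AA_2\}=\BB_2'$ for every $n$,
and $I\otimes\Z_2\subseteq\BB'$.
\end{Lemma}
\begin{proof}
Fix indices $m,n$ and a projection $Q\in\Z_2$, and write $Q^\perp=I-Q$.
Since $Q$ is central in $\BB_2'$, the formula
\[
\pi(Y)=QY_m+Q^\perp Y_n
\]
defines a normal *-homomorphism $\pi:\AA_2\to\BB_2'$. Its range is
injective by Lemma~\ref{inj}, and contains $\M_2'$ because
$\pi(I\otimes X)=X$ for $X\in\M_2'$. By Lemma~\ref{min}(1), $\pi$ is
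onto. The case $m=n$ is the first assertion.

Now choose $Y\in\AA_2$ with $\pi(Y)=Q$. This means that
$(P_m\otimes Q)Y=P_m\otimes Q$ and $Y(P_n\otimes Q^\perp)=0$. Every
$T\in\BB$ commutes with $Y$, so
\[
(P_m\otimes Q)\,T\,(P_n\otimes Q^\perp)
=(P_m\otimes Q)(YT-TY)(P_n\otimes Q^\perp)=0 .
\]
Summing over $m$ and $n$ gives $(I\otimes Q)T(I\otimes Q^\perp)=0$. The
same holds for $T^*$, so $T$ commutes with $I\otimes Q$.
\end{proof}

\section{Popa's question when $\BB_1$ has atomic center}

\begin{Theorem}[Fang]\label{main}
For $i=1,2$, let $\BB_i$ be a maximal injective von Neumann subalgebra
of a von Neumann algebra $\M_i$. Suppose that $\BB_1$ has atomic center
and that $\M_1$ has separable predual. Then $\BB_1\otime\BB_2$ is
maximal injective in $\M_1\otime\M_2$.
\end{Theorem}
\begin{proof}
Represent $\M_1$ on a separable Hilbert space $\H$, and let $\BB$ be as
in section 2. By Lemma~\ref{key}, the injective algebra $\AA_1$
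satisfies
\[
\M_1'\otime\Z_2\subseteq\AA_1\subseteq\BB_1'\otime\Z_2 .
\]
Lemma~\ref{ab} gives $\BB_1'\otimes I\subseteq\BB'$. In particular,
$P_n\otimes I\in\BB'$ for every $n$. By the first assertion of
Lemma~\ref{key},
\[
P_n\otimes\BB_2'=(P_n\otimes I)\AA_2\subseteq\BB' .
\]
Summing over $n$, we get $I\otimes\BB_2'\subseteq\BB'$. Therefore
$\BB\subseteq(\BB_1'\otime\BB_2')'=\BB_1\otime\BB_2$.
\end{proof}

\section{Concluding remarks}

\subsection{}
Separability and direct integrals entered only through Lemma~\ref{ab}.
If $\A$ is atomic, that lemma holds for any $\H$: apply
Lemma~\ref{min}(1) at each atom. So Theorem~\ref{main} needs no
separability assumption when both centers are atomic.

\subsection{}
Now let $\H$ and $\K$ be separable and the centers arbitrary. The
inclusion $I\otimes\Z_2\subseteq\BB'$ still forces
$\BB=\BB_1\otime\BB_2$. Indeed, Lemma~\ref{ab} applied to $\AA_1$ gives
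$\BB_1'\otimes I\subseteq\BB'$. Then $\Z_1\otime\M_2'\subseteq\AA_2$, and
the same lemma applied to $\AA_2$ gives $I\otimes\BB_2'\subseteq\BB'$.
(For an algebra commuting with both centers, this argument appears in
\cite[Lemma 2.3(2)]{C-M}.) For finite algebras the inclusion can be
checked directly. This yields the following result, which for $II_1$
factors is the theorem of Cui and Ma.

\begin{Proposition}
If $\M_1$ and $\M_2$ are finite and have separable preduals, then
$\BB_1\otime\BB_2$ is maximal injective in $\M_1\otime\M_2$.
\end{Proposition}
\begin{proof}
Take $\H=L^2(\M_1,\tau_1)$ and $\K=L^2(\M_2,\tau_2)$ for faithful normal
tracial states $\tau_i$, with trace vectors $\Omega_i$. Let $Q\in\Z_2$
be a projection and let $T\in(I\otimes Q)\BB(I\otimes Q^\perp)$. By the
preceding paragraph, it suffices to show that $T=0$.

Let $\R$ be the algebra of right multiplications by $\Z_1$ on $\H$, and
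put $\D=\Z_1'\cap\R'$. The injective algebra $\AA_2'$ contains
$\R\otimes I$. Averaging over a unitary generator of $\R$, as in
Lemma~\ref{min}, shows that $\C=\AA_2'\cap(\R\otimes I)'$ is injective.
It contains $\BB$ and $\D\otime\BB_2$, and lies in $\R'\otime\M_2$. The
projection onto $L^2(\Z_1)$ belongs to $\D$, and $\R$ acts on
$L^2(\Z_1)$ as the maximal abelian algebra $\Z_1$. So the compression of
$\C$ to $L^2(\Z_1)\otimes\K$ is an injective algebra between
$\Z_1\otime\BB_2$ and $\Z_1\otime\M_2$. By Lemma~\ref{ab}, applied to
its commutant, it equals $\Z_1\otime\BB_2$.

Identify $\H$ with a space $L^2(\nu)$ in such a way that $L^\infty(\nu)$
contains $\Z_1$ and $\R$. Then $L^\infty(\nu)\subseteq\D$, and
$T(\Omega_1\otimes\Omega_2)$ is a function $t\mapsto\xi_t\in\K$ with
$\xi_t=Q\xi_tQ^\perp$. Let $f\in L^\infty(\nu)$ and $B\in\BB_2$, and let
$X\in\M_2$ be orthogonal to $\BB_2$. Since $T^*(f\otimes B)T\in\C$,
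\[
0=\langle T^*(f\otimes B)T(\Omega_1\otimes X\Omega_2),
\Omega_1\otimes\Omega_2\rangle
=\int f(t)\,\tau_2(\xi_t^*B\xi_tX)\,d\nu(t).
\]
By separability, $\xi_t^*\BB_2\xi_t\subseteq L^1(\BB_2)$ for almost
every $t$. Fix such a $t$, and let $\xi_t=V|\xi_t|$ be the polar
decomposition. Then $|\xi_t|$ is affiliated with $\BB_2$, so
$V^*\BB_2V\subseteq\BB_2$. Also $V=QVQ^\perp$, so $V\BB_2V=0$.

Let $\L\subseteq\M_2$ be generated by $\BB_2$ and $V$. These relations
give $Q^\perp\L Q^\perp=\BB_2Q^\perp$. If $Z$ is the central support of
$Q^\perp$ in $\L$, then $\L Z$ is injective, because its commutant is
isomorphic to that of $Q^\perp\L Q^\perp$. The remaining summand
$\L Z^\perp=\BB_2Z^\perp$ is a normal homomorphic image of $\BB_2$.
Hence $\L$ is injective, and $V\in\BB_2$ by maximality. As $Q$ is
central in $\BB_2$, we get $V=0$. Thus $\xi_t=0$ almost everywhere, and
$T=0$.
\end{proof}

We do not know whether $I\otimes\Z_2\subseteq\BB'$ holds for algebras of
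arbitrary type when neither center is atomic.

\end{document}
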